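\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Vv}{\mathcal V}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The structure theorem for geodesic currents]{A short proof of the structure theorem\\ for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burger, Iozzi, Parreau and Pozzetti proved that a geodesic current on a hyperbolic surface of finite area splits, along its special closed geodesics, into components that either have positive systole or are measured laminations. We give a short proof. A pigeonhole argument shows that a component with vanishing systole has arbitrarily small intersection with filling systems of closed geodesics. The Borel--Cantelli lemma then shows that it is a compactly supported lamination.
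\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\G<\mathrm{PSL}(2,\R)$ be a torsion-free lattice, cocompact or not, and let $\Sigma=\G\backslash\HH$. A geodesic current on $\Sigma$ is a $\G$-invariant Radon measure $\mu$ on the space of unoriented geodesics of $\HH$. Through Bonahon's intersection form it assigns a length $i(\mu,c)$ to each closed geodesic $c$. Burger, Iozzi, Parreau and Pozzetti \cite{BIPP17,BIPP21} determined how this length function can degenerate, and applied the answer to compactifications of Hitchin and maximal character varieties. The purpose of this paper is to give a simpler proof of their structure theorem.

\medskip

A closed geodesic $c$ is \emph{special} if $i(\mu,c)=0$, while $i(\mu,c')>0$ for all closed geodesics $c'$ that cross $c$. No special geodesic crosses itself or another one, so the set $\Ee_\mu$ of special geodesics is finite. Cutting along it produces subsurfaces $\Sigma_v$, $v\in\Vv_\mu$, whose interiors $\mathring\Sigma_v$ are the components of $\Sigma\smallsetminus\bigcup\Ee_\mu$. Write $\Gg_v$ for the set of geodesics of $\HH$ that project into $\mathring\Sigma_v$, write $\mu_v$ for the restriction of $\mu$ to $\Gg_v$, and set
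\[
\Syst_{\Sigma_v}(\mu_v):=\inf\{i(\mu_v,c):\ c\subset\mathring\Sigma_v\text{ is a closed geodesic}\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{BIPP17}}]\label{thm:dec}
Every geodesic current $\mu$ on $\Sigma$ decomposes as
\begin{equation}\label{eq:dec}
\mu=\sum_{v\in\Vv_\mu}\mu_v+\sum_{c\in\Ee_\mu}\lambda_c\delta_c ,
\end{equation}
where $\lambda_c\geq0$ and $\delta_c$ is the current of $c$. Each non-zero $\mu_v$ satisfies exactly one of the following:
\begin{enumerate}
\item $\Syst_{\Sigma_v}(\mu_v)>0$;
\item $\mu_v$ is a measured lamination with compact support in $\mathring\Sigma_v$ that crosses every closed geodesic in $\mathring\Sigma_v$.
\end{enumerate}
\end{thm}

We obtain this from a more precise statement. Call a geodesic \emph{$\mu$-short} if it crosses no geodesic of $\supp(\mu)$. Call it \emph{recurrent} in $\mathring\Sigma_v$ if it lies in $\mathring\Sigma_v$ and one of its rays returns to a compact subset of $\mathring\Sigma_v$ at arbitrarily large times. A \emph{system} is a connected finite union $Y$ of closed geodesics, and $i(\mu,Y)$ is the sum of their intersection numbers with $\mu$. A system $Y\subset\mathring\Sigma_v$ \emph{fills} if every component of $\mathring\Sigma_v\smallsetminus Y$ is a disc or an annular neighbourhood of an end of $\mathring\Sigma_v$.

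\begin{thm}\label{thm:main}
Suppose that $\mu_v\neq0$. Then $i(\mu_v,c)>0$ for all closed geodesics $c\subset\mathring\Sigma_v$, and the following conditions are equivalent:
\begin{enumerate}
\item $\Syst_{\Sigma_v}(\mu_v)=0$;
\item there are systems $Y$ filling $\mathring\Sigma_v$ with $i(\mu_v,Y)$ arbitrarily small;
\item $\mu_v$ is a measured lamination with compact support in $\mathring\Sigma_v$;
\item some $\mu$-short geodesic is recurrent in $\mathring\Sigma_v$.
\end{enumerate}
\end{thm}

The equivalence of (1), (3) and (4) is due to Burger, Iozzi, Parreau and Pozzetti; see \cite[Theorem 1.2 and \S3]{BIPP17}, where $\mu$-short geodesics are called somewhat short. The lamination in (3) is automatically minimal and surface filling (Remark~\ref{rem:minimal}).

The proof in \cite{BIPP17} passes through (4). It reduces the systole to simple curves by a surgery inequality of Martone and Zhang \cite{MZ}, replaces a $\mu$-short geodesic by a simple one, and studies the complementary regions of the lamination that this geodesic generates. The thrice punctured sphere requires its own argument. The published version \cite{BIPP21} covers geometrically finite surfaces and introduces the lamination of those $\mu$-short geodesics that cross no other. For compact surfaces, possibly with boundary, the decomposition and a corresponding dichotomy were found independently by Erlandsson and Mondello \cite{EM}. A related result on limits of flat metrics had been proved by Duchin, Leininger and Rafi \cite[Theorem 5]{DLR}.

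We pass through (2) instead, a condition that we have not found in the literature. If the curves of small $\mu$-length do not fill, the boundary of a subsurface that they fill also has small $\mu$-length. Boundaries obtained at different scales cannot cross, so one of them repeats indefinitely and has $\mu$-length zero. This yields (2). A filling system of small $\mu$-length, in turn, misses a typical segment of a $\mu$-typical geodesic. That segment then lies in a complementary region of small $\mu$-perimeter, so that very little of $\mu$ can cross it. This yields (3). The proofs of the two theorems use no surgery, no auxiliary lamination and no structure theory of laminations, and they treat all surfaces alike.

Several ingredients have precedents. Enlarging a family of curves until the subsurface it fills stabilizes is a standard device, applied to curves with $i(\mu,c)=0$ in \cite[\S3.2]{BIPP17}; Lemma~\ref{lem:grow} is a quantitative form of it. Bounding intersection numbers by the perimeters of complementary regions is also classical. A close relative of Lemma~\ref{lem:count} is Sapir's inequality $i(\mu,\alpha)\leq2\,i(\mu,Y)\,i(\alpha,Y)$ for a simple curve $\alpha$ in a subsurface filled by $Y$ \cite[\S3.1]{Sap}. Finally, (4)$\Rightarrow$(1) is the usual closing argument, which is applied to a leaf of a lamination in \cite[\S3.7]{BIPP17}.

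\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the decomposition \eqref{eq:dec} and two lemmas on systems. In Section~\ref{subsec:fill} we construct filling systems of small $\mu$-length, and in Section~\ref{subsec:lam} we show that they force $\mu_v$ to be a lamination. Section~\ref{subsec:closing} gives the closing argument, and Section~\ref{subsec:end} assembles the proofs of the theorems.

\section{Preliminaries on currents and systems of geodesics}\label{sec:prelim}

Two geodesics of $\HH$ \emph{cross} if they meet in exactly one point, and two geodesics of $\Sigma$ cross if they have lifts that do. Closed geodesics are unoriented and primitive, and $\delta_c$ is the counting measure on the lifts of $c$. The intersection number $i(\mu,\nu)$ is the $(\mu\times\nu)$-measure of a Borel fundamental domain for $\G$ in the space of crossing pairs \cite{Bon}. Thus, if $\wt c$ is a lift of $c$, then $i(\mu,c):=i(\mu,\delta_c)$ is the $\mu$-measure of a fundamental domain for the stabilizer of $\wt c$ in the set of geodesics crossing $\wt c$. As in \cite{Bon}, we identify compactly supported measured laminations with those currents whose support contains no crossing pair and projects into a compact subset of $\Sigma$.

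Crossing is an open condition. Hence the $\mu$-short geodesics form a closed set, and $g$ is $\mu$-short exactly when the geodesics crossing $g$ have $\mu$-measure zero. In particular special geodesics are $\mu$-short. Every geodesic of $\supp(\mu)$ is therefore a lift of a special geodesic or belongs to one of the sets $\Gg_v$. This proves \eqref{eq:dec}, with $\lambda_c=\mu(\{\wt c\})$. It also shows that $i(\mu,c)=i(\mu_v,c)$ whenever $c\subset\mathring\Sigma_v$.

\medskip

From now on we fix $v$, put $P:=\mathring\Sigma_v$, and choose a component $\wt P\subset\HH$ of the preimage of $P$. It is open and convex. All systems will be contained in $P$. The preimage $\wt Y\subset\HH$ of a system $Y$ is a locally finite union of geodesics, which we call its \emph{lines}. A \emph{region} of $Y$ is a component $D$ of $\wt P\smallsetminus\wt Y$. Regions are convex, and $\partial D$ denotes the frontier of $D$ in $\wt P$.

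\begin{lem}\label{lem:count}
Let $\nu$ be a current and let $Y$ be a system.
\begin{enumerate}
\item If a ball $B\subset\HH$ projects injectively to $\Sigma$, then the geodesics that cross a line of $\wt Y$ at a point of $B$ have $\nu$-measure at most $i(\nu,Y)$.
\item Let $D$ be a region, $w$ a component of $\partial D$, and $H<\G$ the subgroup preserving both. Let $V$ be a Borel set of geodesics, each of which meets both $D$ and $w$. If $\#\{\g\in H:\g h\in V\}\leq m$ for every geodesic $h$, then
\[
\nu(V)\leq 2m\,i(\nu,Y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider the crossing pairs $(h,\ell)$ in which $\ell$ is a line of $\wt Y$. If a Borel set $E$ of such pairs meets each $\G$-orbit at most $k$ times, then by the definition of $i$ the geodesics $h$ occurring in $E$ have measure at most $k\,i(\nu,Y)$. For (1), take the pairs that cross in $B$, with $k=1$.

For (2), let $E$ consist of the pairs with $h\in V$ and $h\cap\ell\in w$. Every $h\in V$ occurs in $E$, because $h$ meets $D$ and so is not a line of $\wt Y$. Now fix a pair $(h,\ell)$ crossing at $x$, and suppose that $\g(h,\ell)\in E$. By convexity $\g^{-1}D$ contains one of the two germs of $h\smallsetminus\{x\}$ at $x$. This germ determines $\g^{-1}D$, and $\g^{-1}w$ is the component of its frontier that contains $x$. So $\g$ lies in one of at most two cosets $H\g_1$, $H\g_2$, and we can take $k=2m$.
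\end{proof}

\begin{lem}\label{lem:boundary}
If a system $Y$ does not fill $P$, there is a simple closed geodesic $b\subset P$ that does not cross $Y$ and satisfies
\begin{equation}\label{eq:boundary}
i(\nu,b)\leq2\,i(\nu,Y)\qquad\text{for every current }\nu .
\end{equation}
In particular, every closed geodesic that crosses $b$ also crosses $Y$.
\end{lem}

\begin{proof}
Let $R\subset P$ be a regular neighbourhood of $Y$. A disc or an annular neighbourhood of an end contains no closed geodesic, hence does not contain $Y$. If every component of $\partial R$ bounded such a disc or annulus, $Y$ would therefore fill. So some component of $\partial R$ is homotopic to a simple closed geodesic $b\subset P$.

A lift of this component to $\wt P$ lies in a region $D$ and runs parallel to a component $w$ of $\partial D$. The path $w$ joins the endpoints of a lift $\wt b$ of $b$, and $\wt b\subset\overline D$ by convexity. Thus no line of $\wt Y$ crosses $\wt b$, and every geodesic crossing $\wt b$ meets both $D$ and $w$. The group preserving $D$ and $w$ also preserves $\wt b$. Apply Lemma~\ref{lem:count}(2), with $m=1$, to a fundamental domain $V$ for the stabilizer of $\wt b$ in the set of geodesics crossing $\wt b$. This gives \eqref{eq:boundary}, and the last assertion is the case $\nu=\delta_c$.
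\end{proof}

An element $\pi\in\G$ is \emph{peripheral} if it generates the stabilizer of a cusp of $\wt P$ or of a boundary geodesic of $\wt P$. Suppose that $Y$ fills $P$. Then its regions are of two kinds.
\begin{itemize}
\item The discs lift to bounded polygons with trivial stabilizer.
\item The annuli lift to regions $D_\pi$ with stabilizer $\langle\pi\rangle$, one for each pair $\pi^{\pm1}$ of peripheral elements. The region $D_\pi$ is squeezed between two horoballs centred at the fixed point of $\pi$, or between two one-sided tubular neighbourhoods of the axis of $\pi$.
\end{itemize}
For a region $D$ of either kind, $\partial D$ is connected and $D\cup\partial D$ contains no complete geodesic. Consequently \emph{every geodesic in $P$ crosses $Y$}.

\section{Currents with vanishing systole}\label{sec:vanishing}

\subsection{From small systole to filling systems}\label{subsec:fill}
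Let $N-1$ be the maximal number of pairwise disjoint simple closed geodesics in $\Sigma$. For $\eps\geq0$ let $\Bb_\eps$ be the set of closed geodesics $c\subset P$ with $i(\mu,c)\leq\eps$.

\begin{lem}\label{lem:grow}
If $\Bb_\eps\neq\varnothing$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] some system $Y$ with $i(\mu,Y)\leq N\eps$ fills $P$;
\item[(ii)] some simple closed geodesic $b\in\Bb_{2N\eps}$ crosses no element of $\Bb_\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_1$ be an element of $\Bb_\eps$. Suppose that we have a system $Y_k$ made of $k$ elements of $\Bb_\eps$. If it fills, we stop. Otherwise Lemma~\ref{lem:boundary} provides a curve $b_k$ with $i(\mu,b_k)\leq2k\eps$. If no element of $\Bb_\eps$ crosses $b_k$, we stop. If $c\in\Bb_\eps$ crosses $b_k$, then it crosses $Y_k$, and we continue with the system $Y_{k+1}:=Y_k\cup c$.

For $j<k$ the curve $b_k$ does not cross $Y_k$. It therefore does not cross $b_j$, and it differs from $b_j$, which crosses $Y_{j+1}\subset Y_k$. So the curves $b_k$ are pairwise disjoint, and the process stops at some $k\leq N$.
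\end{proof}

\begin{prop}\label{prop:fill}
Suppose that $\mu_v\neq0$. Then $\Bb_0=\varnothing$. If moreover $\Syst_{\Sigma_v}(\mu_v)=0$, then there are systems $Y$ filling $P$ with $i(\mu,Y)$ arbitrarily small.
\end{prop}

\begin{proof}
Assume that $\Bb_0\neq\varnothing$ and apply Lemma~\ref{lem:grow} with $\eps=0$. In case (i), every geodesic in $P$ crosses a system $Y$ with $i(\mu,Y)=0$, so $\mu_v=0$. In case (ii), $b$ is special: a closed geodesic $c$ with $i(\mu,c)=0$ that crossed $b$ would cross no special geodesic, so it would lie in $P$ and belong to $\Bb_0$. But $P$ contains no special geodesic. Hence $\Bb_0=\varnothing$.

If the systole vanishes, the lemma applies to each $\eps_k:=(2N)^{-k}$. We are done if (i) holds for infinitely many $k$. Otherwise, for all large $k$, there is a simple curve $b_k\in\Bb_{\eps_{k-1}}$ that crosses no element of $\Bb_{\eps_k}$. For $l>k$ we have $b_l\in\Bb_{\eps_k}$, so $b_k$ and $b_l$ are disjoint or equal. Some curve thus occurs infinitely often in the sequence $(b_k)$. It belongs to $\Bb_0$, which is a contradiction.
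\end{proof}

\subsection{From filling systems to laminations}\label{subsec:lam}
The following notion takes care of the ends of $P$.

\begin{defn}
A geodesic $g\subset\wt P$ \emph{winds} around a peripheral element $\pi$ if it crosses $\pi g$ or ends at a fixed point of $\pi$.
\end{defn}

After possibly inverting $\pi$, we can choose upper half-plane coordinates in which either $\pi(z)=z+1$, or $\pi(z)=e^lz$ with $l>0$ and $\wt P\subset\{\operatorname{Re}z>0\}$. Put $J_\pi:=\R$ in the first case and $J_\pi:=(0,\infty)$ in the second. Every geodesic $g\subset\wt P$ has an endpoint in $J_\pi$. If $g$ does not wind around $\pi$, both its endpoints $a<a'$ lie in $J_\pi$ and $a'\leq\pi a$. This has two consequences.
\begin{enumerate}
\item[(W1)] The intervals $\pi^j(a,a')$ are pairwise disjoint, so any geodesic crosses $\pi^jg$ for at most two values of $j$.
\item[(W2)] The geodesic $g$ lies in $\{\operatorname{Im}z\leq1/2\}$ in the first case, and in $\{\operatorname{Im}z\leq\sinh(l/2)\operatorname{Re}z\}$ in the second. Hence the geodesics of $\wt P$ that wind around no peripheral element avoid a fixed neighbourhood of each end of $P$: they all project into one compact set $K\subset P$.
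\end{enumerate}

\begin{prop}\label{prop:lam}
If there are systems $Y$ filling $P$ with $i(\mu,Y)$ arbitrarily small, then $\mu_v$ is a measured lamination with compact support in $P$.
\end{prop}

\begin{proof}
Choose filling systems $Y_n$ with $\sum_n i(\mu,Y_n)<\infty$, and write $D_\pi^n$ for the region of $Y_n$ preserved by a peripheral element $\pi$. We claim that $\mu$-almost every geodesic $g\subset\wt P$ has the following properties:
\begin{enumerate}
\item[(a)] each compact segment of $g$ lies in a region of $Y_n$ for all large $n$;
\item[(b)] for each peripheral $\pi$, the geodesic $g$ misses $D^n_\pi$ for all large $n$.
\end{enumerate}

Cover $\HH$ by countably many open balls that project injectively to $\Sigma$. By Lemma~\ref{lem:count}(1) and the Borel--Cantelli lemma, for almost every $g$, each compact segment of $g$ contains a crossing with $\wt Y_n$ for only finitely many $n$. Such a $g$ is also a line of $\wt Y_n$ for only finitely many $n$, because a line of $\wt Y_n$ is periodic and crosses $\wt Y_n$ in every period. This gives (a).

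Next fix $\pi$ and an interval $I=[a,\pi a)\subset J_\pi$. Let $V_n$ be the set of geodesics in $\wt P$ that have an endpoint in $I$ and meet $D^n_\pi$. All of them meet $\partial D_\pi^n$, and at most two powers of $\pi$ move a given geodesic into $V_n$. So $\mu(V_n)\leq4\,i(\mu,Y_n)$ by Lemma~\ref{lem:count}(2). Countably many intervals $I$ cover $J_\pi$, and there are countably many $\pi$, so the Borel--Cantelli lemma gives (b).

\smallskip
Let $g$ satisfy (a) and (b). \emph{Then $g$ winds around no peripheral element $\pi$.} Indeed, if $g$ ended at a fixed point of $\pi$, it would meet every $D^n_\pi$. If $g$ crossed $\pi g$, it would contain a segment of the form $[x,\pi x]$. By (a), this segment would lie in a region of $Y_n$ for all large $n$. That region meets its image under $\pi$, so it is $D^n_\pi$. Both cases contradict (b).

\smallskip
\emph{Moreover $g$ is $\mu$-short.} Let $s\subset g$ be a compact segment, and let $V$ be the set of geodesics in $\wt P$ that cross $g$ at a point of $s$. For large $n$ the segment $s$ lies in a region $D$ of $Y_n$, so every element of $V$ meets $D$ and $\partial D$. The stabilizer of $D$ is trivial or generated by a peripheral element. By (W1), at most two of its elements move a given geodesic into $V$. Lemma~\ref{lem:count}(2) gives
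\[
\mu(V)\leq4\,i(\mu,Y_n)\longrightarrow0 .
\]
Since $s$ is arbitrary, and every geodesic of $\supp(\mu)$ that crosses $g$ lies in $\wt P$, the geodesic $g$ is $\mu$-short.

\smallskip
By (W2) and $\G$-invariance, $\mu_v$-almost every geodesic is thus $\mu$-short and projects into $K$. Both conditions are closed, so they hold throughout $\supp(\mu_v)$. In particular no two geodesics of $\supp(\mu_v)$ cross.
\end{proof}

\subsection{Recurrent geodesics and the systole}\label{subsec:closing}
We use the closing lemma in the following classical form (see \cite[\S4.5]{Eb}). Given $\rho>0$, suppose that $\g\in\mathrm{PSL}(2,\R)$ sends the initial unit tangent vector of a sufficiently long geodesic segment sufficiently close to its terminal one. Then $\g$ is hyperbolic and its axis passes within $\rho$ of the initial point.

\begin{prop}\label{prop:closing}
If some $\mu$-short geodesic is recurrent in $P$, then $\Syst_{\Sigma_v}(\mu_v)=0$.
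\end{prop}

\begin{proof}
Let $g\subset\wt P$ be a lift of this geodesic. If $g$ is periodic there is nothing to prove, so assume that its stabilizer is trivial. By recurrence there are a unit speed parametrization of $g$, times $t_n\to\infty$ and distinct elements $\g_n\in\G$ such that the vectors $\g_n\dot g(t_n)$ converge to a vector based at a point $x\in\wt P$. Put $x_n:=\g_ng(t_n)$. The geodesics $g_n:=\g_ng$ are distinct and $\mu$-short, and they converge to a $\mu$-short geodesic $g_\infty$ through $x$. If $g_\infty\in\supp(\mu)$, no $g_n$ crosses it; in that case we pass to a subsequence so that all the $g_n$ lie strictly on one side of $g_\infty$.

For $\rho>0$ let $T_\rho$ be the set of geodesics in $\supp(\mu)\smallsetminus\{g_\infty\}$ that pass within $\rho$ of $x$. These sets have finite measure. Their intersection is empty because $g_\infty$ is $\mu$-short, so $\mu(T_\rho)\to0$ as $\rho\to0$.

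Fix a small $\rho$, take $n$ large and $k$ much larger, and put $\g:=\g_n\g_k^{-1}$. By the choice of the subsequence, every geodesic of $\supp(\mu)$ that meets $[x_k,x_n]$ belongs to $T_\rho$. The closing lemma, applied to the segment $[x_n,\g x_k]\subset g_n$, shows that $\g$ is hyperbolic and that its axis meets $\wt P$ near $x$. As $\g$ preserves $\wt P$, the axis projects to a closed geodesic $c\subset P$.

The $\langle\g\rangle$-translates of $[x_k,x_n]\cup[x_n,\g x_k]$ form a path joining the endpoints of the axis. A geodesic of $\supp(\mu)$ that crosses the axis meets this path. It cannot cross a translate of $g_n$, so it meets a translate of $[x_k,x_n]$, and hence lies in $\langle\g\rangle T_\rho$. Therefore $i(\mu,c)\leq\mu(T_\rho)$.
\end{proof}

\subsection{Proofs of the two theorems}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:fill} gives the first assertion and (1)$\Rightarrow$(2). Proposition~\ref{prop:lam} gives (2)$\Rightarrow$(3). Under (3), any leaf of the lamination is $\mu$-short and stays in a compact subset of $P$, so (4) holds. Proposition~\ref{prop:closing} gives (4)$\Rightarrow$(1).
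\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The decomposition \eqref{eq:dec} was obtained in Section~\ref{sec:prelim}. Let $\mu_v\neq0$. By Theorem~\ref{thm:main}, the systole of $\mu_v$ fails to be positive exactly when $\mu_v$ is a measured lamination with compact support in $\mathring\Sigma_v$. By the first assertion of that theorem, this lamination crosses every closed geodesic in $\mathring\Sigma_v$.
\end{proof}

\begin{remark}\label{rem:minimal}
In \cite{BIPP17} condition (3) of Theorem~\ref{thm:main} also says that the lamination $\Lambda$ is minimal and surface filling. This follows from the classical description of a compact geodesic lamination \cite[\S I.4.2]{CEG}. Such a lamination consists of finitely many disjoint minimal sublaminations and finitely many isolated leaves. Each complementary component is an ideal polygon, a once punctured ideal polygon, or a subsurface with closed geodesic boundary (possibly reduced to one closed geodesic) with crowns attached.

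In our case an isolated leaf would be an atom of $\mu_v$. By local finiteness of $\mu_v$ and compactness of $\Lambda$ it would be a closed geodesic, and so an element of $\Bb_0=\varnothing$. Thus there are no isolated leaves. Since no closed geodesic of $P$ misses $\Lambda$, the components of $P\smallsetminus\Lambda$ are ideal polygons, once punctured ideal polygons, and crowns along the boundary of $\Sigma_v$. This is what surface filling means. Each of these components has connected frontier in $P$, so $\Lambda$ is connected, and hence minimal.
\end{remark}

\end{document}
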